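# A sharp approximate de la Garza theorem for Chebyshev systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Complete class theorems for nonlinear regression bound the number of design points by means of the functions appearing in the information matrix. In general there are of order $p^2$ such functions, where $p$ is the number of parameters. We assume only that the $p$ partial derivatives of the regression function form a Chebyshev system. We prove that every design can then be replaced by a design with $O(p\log(1/\varepsilon))$ support points, whose information matrix differs from the original one by a factor $1\pm\varepsilon$ in the Loewner ordering. The implied constant is absolute. A matching lower bound shows that the number of points needed in the worst case is of exact order $p\min\{p,\log(1/\varepsilon)\}$. The upper bound covers sums of any number of exponentials, with no restriction on the rates. Its proof rests on a separator theorem for totally positive families of vectors.

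## 1. Introduction

An experimenter who fits a model with $p$ parameters needs at least $p$ different experimental conditions, and would like to know how much can be gained by using more. For polynomial regression, de la Garza (1954) showed that nothing can be gained: every design is dominated in the Loewner ordering by a design with at most $p$ points. Results of this kind apply to all the usual optimality criteria at once.

Yang and Stufken (2009) and Yang (2010) established this de la Garza phenomenon for locally optimal designs in many nonlinear models. Dette and Melas (2011) explained it by moment theory. If the constant and the $k$ other functions occurring in the information matrix form suitable Chebyshev systems, then about $k/2$ points are enough. The method was developed further by Yang and Stufken (2012), Dette and Schorning (2013) and Hu, Yang and Stufken (2015), and a geometric approach was proposed by Dette, Liu and Yue (2022).

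The entries of the information matrix are products of two partial derivatives of the regression function. The moment method is most effective when many of these products coincide, as they do for polynomials. Otherwise $k$ is of order $p^2$, and the bound has the same order as that of Carathéodory's theorem. This is the case for sums of exponentials with generic rates, which are among the most widely used nonlinear models.

There is a much weaker and more natural hypothesis, namely that the $p$ partial derivatives themselves form a Chebyshev system. It says precisely that every design with $p$ points has a nonsingular information matrix. It does not imply the de la Garza phenomenon, as is shown by the gradient

$$f(x)=\tfrac13(2+\cos 6x)\,(\cos x,\sin x)^T,\qquad x\in[0,2\pi/3].$$

Its components form a Chebyshev system, and $|f(x)|\le1$ with equality only at $0$, $\pi/3$ and $2\pi/3$. The uniform design on these three points has an information matrix of trace 1. A design dominating it must therefore have the same information matrix and be supported on the same points. The three matrices $f(x)f(x)^T$ are linearly independent, so no point can be saved.

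The aim of this paper is to determine how much of the phenomenon does follow from the Chebyshev property of the gradient. We show that the loss caused by a restriction to $n$ support points decreases exponentially in $n/p$, uniformly over all such models, parameter values, designs and criteria. Equivalently, $O(p\log(1/\varepsilon))$ points suffice for a relative loss $\varepsilon$. We also show that this order cannot be improved until it reaches Carathéodory's bound.

For arbitrary regression functions, the sparsification theorem of Batson, Spielman and Srivastava (2012) gives $O(p/\varepsilon^2)$ points, and that order is optimal for two-sided approximation. To our knowledge, no better bound than $O(\min\{p^2,p/\varepsilon^2\})$ was available for general Chebyshev systems. For $\varepsilon=1/p$, for example, our result replaces $p^2$ by $p\log p$.

Exponential rates usually come from analyticity or from algebraic structure [see, e.g., Beckermann and Townsend (2017)]. We assume neither. The rate is derived from the signs of determinants alone.

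Section 2 fixes the notation. The upper bound is proved in Section 3 and the lower bound in Section 4. Section 5 treats exponential regression and compartmental models.

## 2. Designs and information matrices

Consider independent normal observations with constant variance and mean $\eta(x,\theta)$, where $x\in[A,B]$ and $\theta\in\mathbb R^p$. As usual for locally optimal designs [Chernoff (1953)], we fix $\theta$ and put $f(x)=\partial\eta(x,\theta)/\partial\theta$. A design $\xi$ is a probability measure on $[A,B]$ with finite support, and its information matrix is

$$M(\xi)=\int f(x)f(x)^T\,d\xi(x). \tag{2.1}$$

Heteroscedastic and generalized linear models lead to the same formula, with $f$ multiplied by the square root of a positive efficiency function $\lambda$.

Inequalities between symmetric matrices refer to the Loewner ordering. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm.

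The components of $f$ form a *weak Chebyshev system* if they are linearly independent and, possibly after a change of sign of one of them,

$$\det\bigl(f(x_1),\dots,f(x_p)\bigr)\ge0\qquad\text{whenever }x_1<\dots<x_p. \tag{2.2}$$

They form a *Chebyshev system* if they are continuous and the inequality is always strict [Karlin and Studden (1966)].

A matrix is *totally nonnegative* (*totally positive*) if all its minors are nonnegative (positive). We use two classical facts [see Pinkus (2010)].

- The matrices $(e^{-(x_i-y_j)^2/\sigma})$ with $\sigma>0$, and the Cauchy matrices $(1/(x_i+y_j))$ with $x_i,y_j>0$, are totally positive when $(x_i)$ and $(y_j)$ are increasing.
- Fekete's criterion: a matrix is totally positive if all minors with consecutive rows and consecutive columns are positive.

## 3. Chebyshev systems and approximately complete classes

**Theorem 3.1.** *There is an absolute constant $C$ with the following property. Suppose that the $p$ components of $f$ form a weak Chebyshev system. Then for every design $\xi$ and every $\varepsilon\in(0,1/2]$ there is a design $\tilde\xi$, supported on at most $Cp\log(1/\varepsilon)$ of the support points of $\xi$, such that*

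$$(1-\varepsilon)M(\xi)\le M(\tilde\xi)\le(1+\varepsilon)M(\xi). \tag{3.1}$$

The idea is to split the support of $\xi$ into two parts. On each part the model is, up to a very small error, a Chebyshev model of smaller dimension, and the two dimensions add up to little more than $p$. The splitting is repeated until the dimensions are of order $\log(1/\varepsilon)$. We first put the Chebyshev property into a form that survives this recursion.

Let $X$ be a finite set whose elements are placed on a circle. An *arc* is a set of consecutive elements of $X$. Given vectors $v_x\in\mathbb R^p$, $x\in X$, and a $p$-element set $S\subset X$, put $[S]=|\det(v_x)_{x\in S}|$. We call $(v_x)$ a *Ptolemaic family of rank $p$* if all these brackets are positive and

$$[Tac]\,[Tbd]=[Tab]\,[Tcd]+[Tad]\,[Tbc] \tag{3.2}$$

whenever $a,b,c,d$ are in cyclic order and $T$ consists of $p-2$ other points. Here $Tac$ stands for $T\cup\{a,c\}$.

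If the determinants in (2.2) are positive, then the values of $f$ on any finite set form a Ptolemaic family, because (3.2) is the three-term Plücker relation. The Ptolemaic property is preserved under the following operations:

- removing points;
- multiplying each $v_x$ by a nonzero number, or all $v_x$ by a nonsingular matrix;
- *contracting* a set $T$ of fewer than $p$ points, that is, passing to the images of $v_x$, $x\notin T$, in $\mathbb R^p/\operatorname{span}\{v_y:y\in T\}$.

After a contraction the rank is $p-|T|$, and the brackets are the numbers $[T\cup S]$, up to a common factor.

The first lemma is the source of the exponential rate.

**Lemma 3.2.** *In a Ptolemaic family of rank $t\ge2$ with at least $4t$ points, the ratio of the largest to the smallest bracket is at least $\exp\{t(t-1)/310\}$.*

*Proof.* After scaling, the brackets lie in $[e^{-\Lambda},1]$, where $e^\Lambda$ is the ratio in question. Choose four disjoint arcs of $t$ points, numbered in cyclic order. For $\mu\in\mathbb N_0^4$ with $\sum\mu_i\le t$, let $S(\mu)$ consist of the first $\mu_i$ points of the $i$th arc, $i=1,\dots,4$. If $\sum\mu_i=t$, put $h(\mu)=\log[S(\mu)]$.

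Let $\sum\nu_i=t-2$. Apply (3.2) with $T=S(\nu)$, taking for $a,b,c,d$ the next point of each arc. (In this form, (3.2) is known as the octahedron recurrence.) The inequality between the arithmetic and geometric means gives

$$h(\nu+e_1+e_3)+h(\nu+e_2+e_4)-\frac12\sum_{i=1}^4h(\nu+e_i+e_{i+1})\ge\log2, \tag{3.3}$$

where the $e_i$ are the unit vectors and $e_5=e_1$.

Multiply (3.3) by $\phi(\nu)=\prod_i(\nu_i+1)$ and sum over $\nu$. The sum of the weights is the coefficient of $z^{t-2}$ in $(1-z)^{-8}$, which is $\binom{t+5}7$. Since $\phi$ vanishes when a coordinate equals $-1$, the coefficient of $h(\mu)$ on the left is, for every $\mu$,

$$\phi(\mu-e_1-e_3)+\phi(\mu-e_2-e_4)-\frac12\sum_i\phi(\mu-e_i-e_{i+1})=y_1y_3+y_2y_4-\frac12(y_1+y_3)(y_2+y_4),$$

where $y_i=\mu_i+1$. As $\sum y_i=t+4$, this has absolute value at most $(t+4)^2/4$. There are $\binom{t+3}3$ values of $\mu$, and $|h|\le\Lambda$. Hence

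$$\binom{t+5}7\log2\le\frac{(t+4)^2}4\binom{t+3}3\Lambda .$$

It follows that $\Lambda\ge t(t-1)(\log2)/210\ge t(t-1)/310$. $\square$

For the next three lemmas, fix a Ptolemaic family of rank $p$ with $|X|>p$. Choose a $p$-element set $Z\subset X$ whose bracket is maximal, and call its elements *nodes*. Define the Lagrange functions $\ell_z$ on $X$ by

$$v_x=\sum_{z\in Z}\ell_z(x)v_z .$$

For sets $R\subset X\setminus Z$ and $D\subset Z$ of equal size, the maximality of $[Z]$ gives

$$\Delta(R,D):=\bigl|\det(\ell_z(x))_{x\in R,\,z\in D}\bigr|=\frac{[(Z\setminus D)\cup R]}{[Z]}\in(0,1], \tag{3.4}$$

with $\Delta(\emptyset,\emptyset)=1$.

Put $\alpha=10^{-4}$ and let $s\ge2$ be an integer. For disjoint arcs $I$ and $J$, we write $I\to J$ if there are $s$-element sets $R\subset I\setminus Z$ and $D\subset J\cap Z$ with

$$\Delta(R,D)\ge e^{-\alpha s^2}.$$

The arcs are *linked* if $I\to J$ or $J\to I$. The key fact is that links cannot cross.

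**Lemma 3.3.** *There is an absolute constant $s_0\ge2$ such that the following holds for $s\ge s_0$. If $I_1,I_2,I_3,I_4$ are disjoint arcs in cyclic order and $I_1,I_3$ are linked, then $I_2,I_4$ are not linked.*

*Proof.* Suppose that both pairs are linked. After a cyclic relabeling, $I_1\to I_3$ and $I_2\to I_4$. We obtain $s$-element sets $R_1\subset I_1$, $R_2\subset I_2$, $D_1\subset I_3$ and $D_2\subset I_4$ with

$$\Delta(R_1,D_1)\ge\gamma,\qquad\Delta(R_2,D_2)\ge\gamma,\qquad\gamma=e^{-\alpha s^2}.$$

Let $R\subset R_2$ and $D\subset D_1$ be arbitrary sets of the same size $r$. Expand the determinant defining $\Delta(R_1,D_1)$ along the columns $D$. There are at most $2^s$ terms, and the complementary minors are bounded by 1. So there is a set $R'\subset R_1$ with $\Delta(R',D)\ge2^{-s}\gamma$. In the same way there is a set $D'\subset D_2$ with $\Delta(R,D')\ge2^{-s}\gamma$. We claim that

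$$\Delta(R,D)\,\Delta(R',D')\ge\Delta(R',D)\,\Delta(R,D'). \tag{3.5}$$

Inequalities of this type are known for totally nonnegative matrices [see Skandera (2004)]. We derive (3.5) directly from (3.2).

Pass from $R^0=R'$ to $R^r=R$, and from $D^0=D$ to $D^r=D'$, by exchanging one element at a time. Put $\Delta_{ij}=\Delta(R^i,D^j)$. Suppose that the step from $R^i$ to $R^{i+1}$ replaces $a$ by $b$, and the step from $D^j$ to $D^{j+1}$ replaces $c$ by $d$. Then $a,b,c,d$ are in cyclic order. For

$$T=\bigl(Z\setminus(D^j\cup D^{j+1})\bigr)\cup(R^i\cap R^{i+1}),$$

the inequality $[Tac][Tbd]\ge[Tad][Tbc]$ reads

$$\Delta_{i,j+1}\,\Delta_{i+1,j}\ge\Delta_{ij}\,\Delta_{i+1,j+1}.$$

Multiplying over $0\le i,j<r$ and canceling proves (3.5).

By (3.4) and (3.5), all the numbers $\Delta(R,D)$ with $R\subset R_2$ and $D\subset D_1$ lie in $[4^{-s}\gamma^2,1]$. Up to a common factor, they are the brackets of the family of rank $s$ on the $2s$ points $R_2\cup D_1$ that is obtained by contracting $Z\setminus D_1$.

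Put $t=\lfloor s/3\rfloor$ and contract $s-t$ of these $2s$ points. This leaves a family of rank $t$ with $s+t\ge4t$ points. Lemma 3.2 gives

$$2\alpha s^2+s\log4\ge t(t-1)/310 .$$

This is false for large $s$, because $2\alpha<1/2790$. $\square$

Where there is no link, the matrix of Lagrange functions is nearly of low rank. The proof is the maximal volume argument of Goreinov and Tyrtyshnikov (2001).

**Lemma 3.4.** *Let $I$ and $J$ be disjoint arcs with $I\not\to J$. Then the matrix $(\ell_z(x))_{x\in I,\,z\in J\cap Z}$ differs in each entry by at most $e^{-\alpha s}$ from a matrix of rank less than $s$.*

*Proof.* Maximize $\Delta(R,D)e^{\alpha s|R|}$ over $R\subset I\setminus Z$ and $D\subset J\cap Z$ with $|R|=|D|\le s$. The empty pair gives the value 1, and pairs of size $s$ give less than 1. So a maximizing pair has size less than $s$.

For $z\in J\cap Z$, let $\tilde\ell_z$ be the linear combination of the $\ell_y$, $y\in D$, that agrees with $\ell_z$ on $R$. The difference $\ell_z(x)-\tilde\ell_z(x)$ vanishes if $z\in D$, if $x\in R$, or if $x\in I\cap Z$. For all other entries, the Schur complement formula and maximality give

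$$|\ell_z(x)-\tilde\ell_z(x)|=\frac{\Delta(R\cup\{x\},D\cup\{z\})}{\Delta(R,D)}\le e^{-\alpha s}.\qquad\square$$

We can now prove the separator theorem. It plays the role that the theorem of Lipton and Tarjan (1979) plays for planar graphs.

**Lemma 3.5.** *Let $m\ge48$ and $s\ge s_0$ be integers with $m^3s\le p$. There are a partition $X=X_1\cup X_2$ and nonempty sets $Z_i$ with $X_i\cap Z\subset Z_i\subset Z$ such that*

$$|Z_i|\le\tfrac34p,\qquad|Z_1|+|Z_2|\le(1+6/m)\,p, \tag{3.6}$$

*and such that, for $i=1,2$, every $\ell_z$ is approximated on $X_i$, with uniform error at most $pe^{-\alpha s}$, by a linear combination of the $\ell_y$, $y\in Z_i$.*

*Proof.* Divide $X$ into $m$ arcs, each containing $\lfloor p/m\rfloor$ or $\lceil p/m\rceil$ nodes. Regard them as the vertices of a regular $m$-gon, and join linked arcs by chords. By Lemma 3.3 the chords do not cross, so they are contained in a triangulation of the polygon.

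The longest side of a triangle containing the center spans between $m/3$ and $m/2$ edges of the polygon. Let $I$ and $J$ be its endpoints, and let $P_1$ and $P_2$ be the unions of the arcs lying strictly on either side of it. Each $P_i$ consists of at most $2m/3$ of the $m$ arcs, and none of the arcs in $P_1$ is linked to one of those in $P_2$.

We put $P_i$ into $X_i$ and distribute the points of $I$ as follows. Let $I'$ be the longest, possibly empty, subarc of $I$ that starts at the end adjacent to $P_1$ and satisfies $I'\not\to P_2$. Put $I'$ into $X_1$.

If $I'\ne I$, let $y$ be the next point of $I$, and let $I''$ be the remainder of $I$. Then $I'\cup\{y\}\to P_2$, so Lemma 3.3 gives $I''\not\to P_1$. Also $\{y\}\not\to P_1$, because $s\ge2$. Put $y$ and $I''$ into $X_2$. The points of $J$ are distributed in the same way.

For $i=1,2$, consider the matrix

$$\bigl(\ell_z(x)\bigr)_{x\in X_i,\ z\in P_{3-i}\cap Z}. \tag{3.7}$$

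It is partitioned into at most $m^2/4+4\le m^2$ blocks to which Lemma 3.4 applies. Thus it differs entrywise by at most $e^{-\alpha s}$ from a matrix of some rank $q\le m^2s\le p/m$.

Select $q$ columns of the latter matrix that span a maximal volume. By Cramer's rule, each of its columns is a combination of the selected ones with coefficients in $[-1,1]$. The same relations hold for the columns of (3.7), with error at most $(q+1)e^{-\alpha s}\le pe^{-\alpha s}$.

Let $Z_i$ consist of the selected nodes and all nodes outside $P_{3-i}$. The approximation property follows, and $X_i\cap Z\subset Z_i$. Finally, since $m\le p/m$,

$$|Z_i|\le\Bigl(\frac{2m}3+2\Bigr)\Bigl(\frac pm+1\Bigr)+\frac pm\le\frac{2p}3+\frac{4p}m\le\frac{3p}4,$$

$$|Z_1|+|Z_2|\le p+2\Bigl(\frac pm+1\Bigr)+\frac{2p}m\le p+\frac{6p}m.\qquad\square$$

The next result connects these lemmas with the moment approach. To determine the information matrix with exponential accuracy, it is enough to fix a number of moments that is linear in $p$. For weights $w=(w_x)$ we write $M_w=\sum_xw_xv_xv_x^T$.

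**Theorem 3.6.** *There are absolute constants $\beta>0$ and $k_0$ such that the following holds for every integer $k\ge k_0$. Let $(v_x)_{x\in X}$ be a Ptolemaic family of rank $p$, and let $w_x>0$. Then there are functions $\Psi_1,\dots,\Psi_n$ on $X$, with $n\le2kp$, such that all weights $w'_x\ge0$ with*

$$\sum_xw'_x\Psi_j(x)=\sum_xw_x\Psi_j(x),\qquad j=1,\dots,n, \tag{3.8}$$

*satisfy*

$$(1-\delta)M_w\le M_{w'}\le(1+\delta)M_w,\qquad\delta=2e^{-\beta k}. \tag{3.9}$$

*Proof.* Put

$$\tau=\min_{h\ge1}\frac{(4/3)^{h-1}}{48^3h^7}>0,\qquad\beta=\frac{\alpha\tau}4 .$$

Choose $k_0$ so large that, for all $k\ge k_0$ and $h\ge1$,

$$\tau k/2\ge s_0,\qquad2e^{-\beta k}\le\tfrac1{10},\qquad10k^3(4/3)^{3h}\le e^{\beta kh}. \tag{3.10}$$

We show by induction on $h\ge0$ that, for $p\le(4/3)^hk$, the assertion holds with $n\le\gamma_hkp$ and with $\delta_h$ in place of $\delta$, where

$$\gamma_h=\prod_{j=1}^h\Bigl(1+\frac1{8j^2}\Bigr)<2,\qquad\delta_h=\sum_{j=1}^he^{-\beta kj}\le2e^{-\beta k}.$$

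For $h=0$, take the $p(p+1)/2\le kp$ products of two components of $v_x$.

Now let $h\ge1$. We may assume that $p>(4/3)^{h-1}k$. We may also assume that $|X|>p$, since otherwise the indicator functions of the points can be used. Replacing $v_x$ by $M_w^{-1/2}v_x$, we arrange that $M_w$ is the identity matrix. In particular, $\sum w_x|v_x|^2=p$.

*The splitting.* Apply Lemma 3.5 to the unit vectors $v_x/|v_x|$, with

$$m=48h^2,\qquad s=\lfloor p/m^3\rfloor\ge\tau kh/2\ge s_0 .$$

Let $\ell_z$ be the Lagrange functions of these unit vectors, and put $\rho=p^2e^{-\alpha s}$. By (3.10),

$$10\rho p\le10k^3(4/3)^{3h}e^{-2\beta kh}\le e^{-\beta kh}. \tag{3.11}$$

For $x\in X_i$ define $g_x=|v_x|\,(\ell_y(x))_{y\in Z_i}$. The family $(g_x)_{x\in X_i}$ arises by contracting $Z\setminus Z_i$, which is disjoint from $X_i$, and then removing points and rescaling. It is therefore Ptolemaic, of rank $|Z_i|\le(4/3)^{h-1}k$.

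In the identity $v_x=|v_x|\sum_z\ell_z(x)v_z/|v_z|$, replace each $\ell_z$ by its approximation on $X_i$. This gives matrices $H_1,H_2$ such that the vectors $\tilde v_x=H_ig_x$, $x\in X_i$, satisfy

$$|\tilde v_x-v_x|\le\rho|v_x|. \tag{3.12}$$

Apply the induction hypothesis to the two families $(g_x)_{x\in X_i}$ with the weights $w_x$, and extend the resulting functions by zero to $X$. By (3.6), their total number is at most

$$\gamma_{h-1}k\,(|Z_1|+|Z_2|)\le\gamma_hkp .$$

*The error.* Let $w'\ge0$ satisfy (3.8) for these functions. Write $\tilde M_w$ and $\tilde M_{w'}$ for the matrices formed with $\tilde v_x$ in place of $v_x$. Multiply the inequalities for the $i$th family by $H_i$ and $H_i^T$, and add over $i$. This gives

$$(1-\delta_{h-1})\tilde M_w\le\tilde M_{w'}\le(1+\delta_{h-1})\tilde M_w. \tag{3.13}$$

Both $\rho$ and $\delta_{h-1}$ are at most $1/10$. Taking traces and using (3.12), we obtain

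$$\sum_xw'_x|v_x|^2\le(1+\delta_{h-1})\Bigl(\frac{1+\rho}{1-\rho}\Bigr)^2p\le2p .$$

Since $\|v_xv_x^T-\tilde v_x\tilde v_x^T\|\le3\rho|v_x|^2$, it follows that

$$\|\tilde M_w-M_w\|\le3\rho p,\qquad\|\tilde M_{w'}-M_{w'}\|\le6\rho p .$$

Together with (3.13) and (3.11), this yields

$$\|M_{w'}-M_w\|\le6\rho p+\delta_{h-1}(1+3\rho p)+3\rho p\le\delta_{h-1}+10\rho p\le\delta_h .$$

As $M_w$ is the identity, the induction is complete. $\square$

*Proof of Theorem 3.1.* Choose points $x_1<\dots<x_N$ that include the support of $\xi$ and for which the vectors $f(x_j)$ span $\mathbb R^p$. For $\sigma>0$ put

$$v_i^\sigma=\sum_{j=1}^Ne^{-(i-j)^2/\sigma}f(x_j).$$

By (2.2) and the Cauchy–Binet formula, any $p$ of these vectors, taken in increasing order, have a positive determinant. Hence those belonging to the support of $\xi$ form a Ptolemaic family.

Apply Theorem 3.6 to this family, with the weights of $\xi$ and the smallest integer $k\ge k_0$ for which $2e^{-\beta k}\le\varepsilon$. By Carathéodory's theorem, the equations (3.8) are satisfied by a probability vector $w^\sigma$ with at most $2kp+1$ nonzero entries.

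As $\sigma\to0$ we have $v_i^\sigma\to f(x_i)$. Any limit point of the vectors $w^\sigma$ therefore defines a design with at most $2kp+1$ points that satisfies (3.1). Finally, $2kp+1\le Cp\log(1/\varepsilon)$ for an absolute constant $C$. $\square$

**Remark 3.7.** (a) An information function $\Phi$ in the sense of Pukelsheim (2006) is monotone and positively homogeneous. Hence the single design $\tilde\xi$ satisfies $\Phi(M(\tilde\xi))\ge(1-\varepsilon)\Phi(M(\xi))$ for all such $\Phi$. In particular, for every criterion and every $n\ge Cp$, there is a design with at most $n$ points and efficiency at least $1-e^{-n/(Cp)}$.

(b) Suppose that $f=\sqrt\lambda\,Hg$, where $\lambda$ is a positive function, $H$ is any matrix, and $g$ is a weak Chebyshev system of dimension $q$. Applying the theorem to $\sqrt\lambda\,g$ gives (3.1) with $Cq\log(1/\varepsilon)$ points. No regularity of $\lambda$ is required.

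(c) The conditions (3.8) for several systems can be imposed together. For weak Chebyshev systems of dimensions $p_1,\dots,p_J$, one design with $C(p_1+\dots+p_J)\log(1/\varepsilon)$ points therefore satisfies (3.1) for all of them. This covers competing models and priors with finite support. A linear cost can be preserved exactly with one more point.

(d) We have not tried to optimize $C$, and the value given by the proof is far too large for numerical use. The theorem identifies the order of the support size.

## 4. Sharpness of the bound

For the lower bound we need $d$-dimensional systems in which of order $d^2$ products are independent at accuracy $e^{-O(d)}$. We obtain them from integer matrices whose entries have $O(d)$ digits. Let $\mathrm{Sym}_d$ be the space of symmetric $d\times d$ matrices with the trace inner product.

**Lemma 4.1.** *If $d$ is a power of 2, there is a totally nonnegative integer matrix $G_d$ of size $d\times d^2$, with entries at most $2^{26d}$, such that the matrices $gg^T$ formed from its columns $g$ span $\mathrm{Sym}_d$.*

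*Proof.* Put $G_1=(1)$. We shall find a totally positive integer matrix $S=(S_1\ S_2\ S_3\ S_4)$, with blocks of size $2d\times d$ and entries at most $2^{25d}$, such that the map

$$(\mathrm{Sym}_d)^4\to\mathrm{Sym}_{2d},\qquad(Y_1,\dots,Y_4)\mapsto\sum_iS_iY_iS_i^T \tag{4.1}$$

is onto. Then $G_{2d}=S\operatorname{diag}(G_d,G_d,G_d,G_d)$ is totally nonnegative by the Cauchy–Binet formula and has the spanning property. Its entries are at most $d\,2^{25d}2^{26d}\le2^{52d}$.

First, (4.1) is onto for some real $S$. Let $E$ be the identity matrix and $\Gamma$ a diagonal matrix with distinct diagonal entries, both of order $d$, and take

$$S=\begin{pmatrix}E&0&E&E\\0&E&E&\Gamma\end{pmatrix}.$$

An element of the kernel satisfies $Y_3=-Y_4\Gamma$. Thus $Y_4\Gamma$ is symmetric, which forces $Y_4$ to be diagonal. Moreover, $Y_4$ determines $Y_1,Y_2,Y_3$. The rank is therefore at least $2d(d+1)-d=\dim\mathrm{Sym}_{2d}$.

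Consequently, some maximal minor of (4.1) is a nonzero polynomial in the entries of $S$, of degree at most $2d(2d+1)\le6d^2$. It cannot vanish on a whole grid with $6d^2+1$ values for each entry. Let $K=(1/(i+j))$, where $1\le i\le2d$ and $1\le j\le4d$. We conclude that (4.1) is onto for some integer matrix $S$ whose entries differ from those of $2^{25d}K$ by at most $4d^2$. These entries are at most $2^{25d}$.

It remains to show that this $S$ is totally positive. Consider an $r\times r$ submatrix $K_0$ of $K$ with consecutive row indices $x_l$ and consecutive column indices $y_l$. By Cauchy's determinant formula, the entries of $K_0^{-1}$ have absolute values

$$\frac1{x_j+y_i}\cdot\frac{\prod_l(x_j+y_l)}{\prod_{l\ne j}|x_j-x_l|}\cdot\frac{\prod_l(x_l+y_i)}{\prod_{l\ne i}|y_i-y_l|}.$$

In each of the last two factors, the numerator is a product of $r$ consecutive integers not exceeding $6d$, and is thus at most $r!\,2^{6d}$. The denominator has the form $(j-1)!(r-j)!\ge r!\,4^{-r}$. Since $r\le2d$, the entries of $K_0^{-1}$ are at most $2^{20d}$ in absolute value.

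If $S_0$ is the corresponding submatrix of $S$, then

$$\|K_0^{-1}(2^{-25d}S_0-K_0)\|\le(2d)^2\,2^{20d}\cdot4d^2\,2^{-25d}<1 .$$

Hence $\det S_0$ has the sign of $\det K_0$, which is positive. Fekete's criterion completes the proof. $\square$

**Theorem 4.2.** *There is an absolute constant $c>0$ with the following property. For every $p\ge1$ and $\varepsilon\in(0,1/2]$, there are a Chebyshev system of $p$ real analytic functions on an interval and a design $\xi$, such that every design $\xi'$ on that interval with $M(\xi')\ge(1-\varepsilon)M(\xi)$ has at least*

$$c\,p\min\{p,\log(1/\varepsilon)\}$$

*support points.*

*Proof.* If $p=1$ or $\varepsilon>2^{-120}$, take any nonsingular design for polynomial regression. Then $\xi'$ needs $p$ points, which is enough.

Otherwise, let $d$ be the largest power of 2 with

$$d\le\min\{p,\ \log_2(1/\varepsilon)/120\}.$$

It suffices to construct an example in which $pd/16$ points are needed.

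*One block.* Choose $n=d(d+1)/2$ columns $g$ of $G_d$ for which the matrices $gg^T$ are linearly independent. The Gram determinant of these matrices is a positive integer, and $|g|\le2^{27d}$. Put $u=g/|g|$. The matrices $uu^T$ have norm 1 in $\mathrm{Sym}_d$ and span a parallelepiped of volume at least $2^{-54dn}$.

Put $\kappa=2^{-108d}$. As long as one of these matrices is at distance less than $\kappa$ from the span of the others that remain, discard it. Each such step multiplies the volume by more than $1/\kappa$, and the volume never exceeds 1. So fewer than $n/2$ steps occur.

Call the remaining columns *active*. Their number $m$ satisfies $d^2/4\le m\le d^2$. For each active $u$, the distance of $uu^T$ from the span of the other active matrices is at least $\kappa$.

*Many blocks.* Let $b=\lfloor p/d\rfloor\ge p/(2d)$. Form the block diagonal matrix consisting of $b$ copies of the $d\times n$ matrix with columns $u$, in their original order, followed by an identity matrix of order $p-bd$. It is totally nonnegative and has rank $p$. Denote its columns by $u_1,\dots,u_N$. Exactly $bm$ of them are active, the columns of the identity block being counted as inactive.

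Suppose that weights $w_j\ge0$ on the active columns satisfy

$$\sum_jw_j\le1,\qquad Y:=\sum_{j\text{ active}}\Bigl(w_j-\frac{1-\varepsilon}{bm}\Bigr)u_ju_j^T\ge0. \tag{4.2}$$

Then $\operatorname{tr}Y\le\varepsilon$. So at least $b/2$ of the $b$ diagonal blocks of $Y$ have trace, and hence Frobenius norm, at most $2\varepsilon/b$.

If $w_j=0$ for an active column in such a block, then $\kappa(1-\varepsilon)/(bm)\le2\varepsilon/b$. This would give

$$\varepsilon\ge\frac\kappa{4d^2}\ge2^{-110d},$$

contrary to the choice of $d$. Thus (4.2) forces at least $bm/2\ge pd/16$ weights to be positive.

*Passage to an interval.* For $\sigma>0$, put $a_j=1$ if $j$ is active and $a_j=\sigma$ otherwise. Define

$$f^\sigma(x)=\sum_{j=1}^Na_je^{-(x-j)^2/\sigma}u_j,\qquad x\in[1,N].$$

By the Cauchy–Binet formula, the components of $f^\sigma$ form a Chebyshev system. Let $M^\sigma$ denote the corresponding information matrix, and let $\xi$ be the uniform design on the active indices. As $\sigma\to0$,

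$$M^\sigma(\xi)\to\frac1{bm}\sum_{j\text{ active}}u_ju_j^T .$$

Moreover, uniformly in $x$, the vector $f^\sigma(x)$ is within $o(1)$ of a vector $tu_j$ with $t\in[0,1]$ and $j$ active.

Suppose that, along a sequence $\sigma\to0$, there were designs $\xi'_\sigma$ with fewer than $pd/16$ points and $M^\sigma(\xi'_\sigma)\ge(1-\varepsilon)M^\sigma(\xi)$. Then

$$M^\sigma(\xi'_\sigma)=\sum_{j\text{ active}}w_j^\sigma u_ju_j^T+o(1),$$

where the $w_j^\sigma$ are nonnegative, their sum is at most 1, and fewer than $pd/16$ of them are positive. A limit point of these weights satisfies (4.2), which is a contradiction. Hence $f^\sigma$ has the required property for small $\sigma$. $\square$

**Remark 4.3.** (a) Carathéodory's theorem gives $p(p+1)/2+1$ points with no loss. Together with Theorems 3.1 and 4.2, it shows that the worst-case support size for Chebyshev systems is of exact order $p\min\{p,\log(1/\varepsilon)\}$. The order is the same for one-sided and two-sided approximation, and whether or not new support points are allowed.

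(b) The choice $\varepsilon=e^{-p}$ shows that exact domination can require of order $p^2$ points. A bound that is linear in $p$ and valid for all Chebyshev systems must therefore allow some loss.

## 5. An application to compartmental models

Consider the exponential regression model

$$\eta(x,\theta)=\sum_{l=1}^La_le^{-b_lx},\qquad0<b_1<\dots<b_L. \tag{5.1}$$

Dette, Melas and Wong (2006) studied its locally $D$-optimal designs. Yang and Stufken (2012) showed that the designs with at most $2L$ points form a complete class in two cases:

- $L=2$ and $b_2/b_1$ is below a threshold of about $61.98$;
- $L=3$, $2b_2=b_1+b_3$ and $b_2/b_1<23.72$.

For generic rates the information matrix contains $3L(L+1)/2$ different functions, and the moment bound of Dette and Melas (2011) is about $3L^2/4$.

Model (5.1) is a special case of the linear compartmental model

$$\eta(x,\theta)=u(\theta)^Te^{xK(\theta)}y_0(\theta), \tag{5.2}$$

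where the $L\times L$ matrix $K$ and the vectors $u$ and $y_0$ are continuously differentiable in $\theta$. The following bound is linear in the number of compartments, whatever the number of parameters.

**Theorem 5.1.** *Consider model (5.2) on any interval and with any positive efficiency function, and suppose that $K(\theta)$ has only real eigenvalues. For every design $\xi$ and every $\varepsilon\in(0,1/2]$, there is a design $\tilde\xi$ with at most $2CL\log(1/\varepsilon)$ support points that satisfies (3.1). In particular, this holds in model (5.1) for all $L$ and all rates.*

*Proof.* Let $\chi$ be the characteristic polynomial of $K$, and put $y(x)=e^{xK}y_0$. For each $j$, the pair $(y,\partial y/\partial\theta_j)$ solves a linear differential equation with the constant matrix

$$\begin{pmatrix}K&0\\\partial K/\partial\theta_j&K\end{pmatrix},$$

whose characteristic polynomial is $\chi^2$. By the Cayley–Hamilton theorem, every partial derivative of $\eta$ solves $\chi(d/dx)^2g=0$.

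The solutions of this equation form a space of dimension $2L$. Since the roots of $\chi$ are real, Rolle's theorem shows that a nonzero solution has at most $2L-1$ real zeros. The space is therefore spanned by a Chebyshev system, and Remark 3.7(b) applies. $\square$

**Remark 5.2.** The bound is uniform as rates coalesce or separate and as the design interval grows. By Remark 3.7(c), it also applies simultaneously to $J$ guesses for $\theta$, with $2CJL\log(1/\varepsilon)$ points. Theorem 4.2 concerns the least favorable Chebyshev systems, and we do not claim that the logarithmic factor is sharp for the particular model (5.1).
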